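\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[only,llbracket,rrbracket]{stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem*{rlemma}{Reachability Lemma}

\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}
\newcommand{\pv}[1]{\mathbf{#1}}
\newcommand{\pvI}[1]{\llbracket #1 \rrbracket}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\ncl}[1]{\langle\!\langle #1 \rangle\!\rangle}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\sse}{\subseteq}
\newcommand{\Gsol}{\pv{G}_{\mathrm{sol}}}

\title{An Elementary Proof of the Classification of\\ Efficient Compression in Semigroups}
\author{Claude}
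\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A class of finite semigroups affords efficient compression if, in each of its members, every element can be reached from every generating set by a straight-line program of polylogarithmic length. Stober, Thumm, and Wei\ss{} (2026) determined the pseudovarieties with this property and obtained sharper bounds when all subgroups are solvable. Their proof draws on several structure theorems for semigroups and on two separate constructions for solvable groups.

We give a short, self-contained proof of their theorem. The structure theorems are replaced by a direct argument in the semigroup of factors of one element. For solvable groups, a single construction yields both the programs of logarithmic length and those of bounded width.
\end{abstract}

\section{Introduction}

To certify that an element $t$ of a finite semigroup lies in the subsemigroup generated by a set $\Sigma$, one can exhibit a \emph{straight-line program}: a sequence of multiplications that starts from $\Sigma$, may reuse intermediate results, and ends with $t$. Babai and Szemer\'edi~\cite{BS} proved that $\bigO(\log^2 N)$ steps suffice in a group of order $N$. Fleischer~\cite{Fleischer} studied which pseudovarieties afford \emph{efficient compression}, that is, a polylogarithmic bound of this kind. He settled the case of monoids and showed that each of
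\[
  \pv{LRB} = \pvI{x^2 \approx x,\ xyx \approx xy}, \quad
  \pv{RRB} = \pvI{x^2 \approx x,\ xyx \approx yx}, \quad
  \pv{T} = \pvI{x^2 \approx xyx \approx 0}
\]
needs length $\Omega(\sqrt N)$.

Stober, Thumm, and Wei\ss~\cite{STW} proved that there are no other obstructions. When all subgroups are solvable, they also bounded the number of registers, called the \emph{width}. This places the corresponding Cayley table membership problem in $\mathsf{FOLL}$, as Barrington, Kadau, Lange, and McKenzie~\cite{BKLM} had conjectured for solvable groups.

\paragraph{Our Contribution.}
We give a simpler proof of the main theorem of~\cite{STW}. Throughout, $N \geq 2$ is an upper bound on the size of the semigroup.

\begin{theorem}[Stober, Thumm, Wei\ss]\label{thm:main}
For a pseudovariety $\pv V$ of semigroups, these conditions are equivalent:
\begin{enumerate}
  \item $\pv V$ affords efficient compression;
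  \item none of $\pv{LRB}$, $\pv{RRB}$, $\pv T$ is contained in $\pv V$;
  \item straight-line programs of length $\bigO(\log^2 N)$ suffice for $\pv V$.
\end{enumerate}
If every group in $\pv V$ is solvable, then each of the following is equivalent to them as well:
\begin{enumerate}\setcounter{enumi}{3}
  \item straight-line programs of length $\bigO(\log N)$ suffice for $\pv V$;
  \item straight-line programs of bounded width and polylogarithmic length suffice for $\pv V$.
\end{enumerate}
\end{theorem}

The proof in~\cite{STW}, the only earlier one known to us, starts from Thumm's theorem~\cite{Thumm} that a pseudovariety not containing $\pv T$ is permutative or almost completely regular. It reaches groups by way of Volkov's theorem on completely regular elements, the classification of varieties of bands, and Rasin's theorem on normal bands of groups. We neither use nor reprove these four results, and we need no profinite identities. Three short lemmas in Section~\ref{sec:expansion} take their place. Likewise, Lemma~\ref{lem:commutators} lets one construction do the work of the two that \cite{STW} gives for solvable groups. Everything beyond elementary group theory is proved below.

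\paragraph{Outline of the Proof.}
If $\pv T \not\sse \pv V$, then every $S \in \pv V$ satisfies a nontrivial identity $x_1 \cdots x_n \approx \rho$, where $n$ depends only on $\pv V$. We use this identity as it stands, without bringing it into a normal form.
\begin{itemize}
  \item If $\rho$ is a rearrangement of $x_1 \cdots x_n$, then elements commute in the interior of long products, and a counting argument gives length $\bigO(\log N)$; see Section~\ref{sec:permutative}.
  \item Otherwise, $\rho$ can be taken longer than $n$. Up to a bounded number of generators at either end, the target is then an element $a$ whose factors form a subsemigroup. We compute an idempotent $e$ in its minimal ideal. Because $\pv{LRB}$ and $\pv{RRB}$ are excluded, $a$ is a bounded number of multiplications away from a group whose generators are a bounded number of multiplications away from $e$; see Section~\ref{sec:expansion}.
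\end{itemize}
Groups are treated in Section~\ref{sec:groups}, and Section~\ref{sec:general} combines the pieces. The lower bound, the derivation of the identity, the counting argument, and the Reachability Lemma follow the known proofs, which are already short. They and all other borrowed ideas are credited where they occur.

\section{Preliminaries}

All semigroups are finite, and logarithms are to base two. For a semigroup $S$, we write $S^1$ for $S$ with a new identity element adjoined and $E(S)$ for the set of idempotents. The symbol $\omega$ stands for a positive integer such that $s^\omega \in E(S)$ for all $s \in S$. For $X \sse S$, the set of products of exactly $k$ elements of $X$ is $X^k$. We call $x \in S$ a \emph{factor} of $a$ if $a \in S^1 x S^1$, and we let $F(a)$ be the set of factors of $a$. Being a factor is a transitive relation. The elements $a$ with $F(a) = S$ form the \emph{minimal ideal} of $S$.

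A \emph{pseudovariety} is a class of semigroups closed under finite direct products, subsemigroups, and quotients. Double brackets denote the pseudovariety defined by a list of identities. We recall two textbook facts (see~\cite{Almeida}) together with their proofs.

\begin{observation}[Birkhoff]\label{obs:birkhoff}
Let $\pv V$ be a pseudovariety and $S \in \pv V$. If an $n$-generated semigroup $R$ satisfies all identities in $n$ variables that hold in $S$, then $R \in \pv V$.
\end{observation}
\begin{proof}
The $n$-ary operations on $S$ defined by words form a subsemigroup of a finite direct power of $S$. By hypothesis, evaluating words at the generators of $R$ is a well-defined homomorphism from this subsemigroup onto $R$.
\end{proof}

\begin{observation}\label{obs:kernel}
Let $K$ be the minimal ideal of a semigroup $U$. Then $c \in cuU$ and $c \in Uuc$ for all $c \in K$ and $u \in U$. If $e \in K$ is idempotent, then $eUe$ is a group.
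\end{observation}
\begin{proof}
Write $c = p(cuc)q$ with $p,q \in U^1$, and put $z = ucq$. Then $c = pcz = p^\omega c z^\omega$, so $c = cz^\omega \in cuU$. The second claim is dual. For $h \in eUe$ we obtain $v \in U$ with $e = ehv = hv$, and so $eve$ is a right inverse of $h$ in the monoid $eUe$.
\end{proof}

\section{Compression via Straight-Line Programs}

We use the model of~\cite{STW}. A \emph{straight-line program} over $\Sigma \sse S$ is a sequence of instructions $r_k \gets s$ with $s \in \Sigma$ and $r_k \gets r_i \cdot r_j$, acting on registers that hold elements of $S$. Its \emph{length} is the number of instructions, and its \emph{width} is the number of registers. For $2 \leq w \leq \infty$, let $c^w(t;\Sigma)$ be the least length of a program of width at most $w$ that leaves $t$ in a register. Let $C^w_{\pv V}(N)$ be the maximum of $c^w(t;\Sigma)$ over all $S \in \pv V$ with $|S| \leq N$, all generating sets $\Sigma$ of $S$, and all $t \in S$. The lengths in Theorem~\ref{thm:main} refer to $C^\infty_{\pv V}(N)$, except that (5) refers to $C^w_{\pv V}(N)$ for some finite $w$.

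Multiplying a register by $k$ generators takes $2k$ instructions and one scratch register. By repeated squaring, $s^m$ is obtained from $s$ with $\bigO(\log m)$ instructions and one further register. The idempotent $s^\omega$ and, in a group, the inverse $s^{-1}$ are powers of $s$ with positive exponent at most $N$. Hence they cost $\bigO(\log N)$ instructions.

\section{Obstructions to Efficient Compression}

We begin with the lower bound from~\cite{Fleischer}, in a concrete form.

\begin{lemma}[Fleischer]\label{lem:lower}
If a pseudovariety $\pv V$ contains $\pv{LRB}$, $\pv{RRB}$, or $\pv T$, then $C^\infty_{\pv V}(N) \in \Omega(\sqrt N)$.
\end{lemma}
\begin{proof}
We define products on the nonempty intervals $[i,j]$ of $\{1,\dots,n\}$. To obtain a member of $\pv T$, adjoin a zero, put $[i,j][j+1,l] = [i,l]$, and let all other products be zero.

For $\pv{LRB}$, note that the nonempty subsets of $\{1,\dots,n\}$ form a member of $\pv{LRB}$ under $AB = A \cup \{b \in B : b > \max A\}$. Let $[i,j]$ and $[k,l]$ be the last maximal runs of consecutive integers in $A$ and $B$. Then the last run of $AB$ is $[i,j]$ if $l \leq j$, is $[i,l]$ if $k \leq j+1 \leq l$, and is $[k,l]$ if $j+1 < k$. With this product the intervals thus form a quotient, which lies in $\pv{LRB}$. Reversing the product gives a member of $\pv{RRB}$.

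Each of these semigroups has $\bigO(n^2)$ elements and is generated by the $n$ singletons. A nonzero product is contained in the union of the intervals multiplied, so a program for $[1,n]$ must load every singleton.
\end{proof}

The next lemma is all that we take from the absence of the obstructions. Its first item is the easy first step of Thumm's analysis~\cite[Theorem~B]{Thumm}, carried out for one semigroup at a time. The second expresses the well-known fact that $\pv{LRB}$ is generated by a three-element monoid.

\begin{lemma}\label{lem:exclusion}
Let $\pv V$ be a pseudovariety containing none of $\pv{LRB}$, $\pv{RRB}$, $\pv T$. There is an $n \geq 1$ such that every $S \in \pv V$ has the following properties.
\begin{enumerate}
  \item $S$ satisfies an identity $x_1 \cdots x_n \approx \rho$, where $\rho \neq x_1 \cdots x_n$ is a word whose variables are exactly $x_1, \dots, x_n$.
  \item Let $e,f,g \in E(S)$ with $e,f \in gSg$. If $(ef,fe) = (e,f)$ or $(ef,fe) = (f,e)$, then $e = f$.
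\end{enumerate}
\end{lemma}
\begin{proof}
(1) Fix $R \in \pv T \setminus \pv V$, generated by $n$ elements. By Observation~\ref{obs:birkhoff}, $S$ satisfies an identity in $n$ variables that fails in $R$. Words with a repeated variable vanish in $R$, so this identity can be written as $x_1 \cdots x_m \approx \rho$ with $m \leq n$ and $\rho \neq x_1 \cdots x_m$. If some $x_i$ with $i \leq m$ is missing from $\rho$, then substituting $x_i^2$ for $x_i$ shows that we may take $\rho = x_1 \cdots x_i^2 \cdots x_m$ instead. If none is missing and $\rho$ has further variables, rename them to $x_1$; the word $\rho$ remains longer than $m$. Finally, append $x_{m+1} \cdots x_n$ to both sides.

(2) By symmetry, suppose that $ef = e$, $fe = f$, and $e \neq f$. Then $g \notin \{e,f\}$, and in the monoid $M = \{g,e,f\} \in \pv V$ a product equals its first term other than $g$, if there is one. Take an identity of $M$. Sending one variable to $e$ and the rest to $g$ shows that both sides have the same variables. Sending two variables to $e$ and $f$ and the rest to $g$ shows that their first occurrences come in the same order. In $\pv{LRB}$, all later occurrences can be deleted, so the identity holds there. Observation~\ref{obs:birkhoff} gives $\pv{LRB} \sse \pv V$, a contradiction.
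\end{proof}

An identity as in (1) is a \emph{permutation identity} if $\rho$ has length $n$, and an \emph{expansion identity} if $\rho$ is longer.

\section{Permutative Semigroups}\label{sec:permutative}

The following counting argument comes from~\cite{STW}, where it refines one by Fleischer. We state it for a commutative quotient so that it serves for both kinds of identity.

\begin{lemma}\label{lem:commutative}
Let $\varphi$ be a homomorphism from $S = \gen\Sigma$ to a commutative semigroup $C$. For every $a \in S$ there is $b \in S$ with $\varphi(b) = \varphi(a)$ and $c^3(b;\Sigma) \in \bigO(\log N)$.
\end{lemma}
\begin{proof}
Extend $\varphi$ to $S^1 \to C^1$ by $\varphi(1) = 1$. Let $\Sigma = \{s_1,\dots,s_m\}$, and write $s^\nu = s_1^{\nu_1} \cdots s_m^{\nu_m} \in S^1$ for $\nu \in \mathbb N^m$. Let $b = s^\nu$ for the lexicographically least $\nu$ with $\varphi(s^\nu) = \varphi(a)$; note that $\nu \neq 0$. The elements $s^\xi$ with $\xi \leq \nu$ componentwise are distinct. For if $s^\xi = s^\eta$ with $\xi, \eta \leq \nu$ and $\xi <_{\mathrm{lex}} \eta$, then $\nu - \eta + \xi$ would be a smaller choice than $\nu$. Hence $\prod_i (\nu_i + 1) \leq N+1$. Repeated squaring, with a third register for the running product, computes $b$ in $\bigO(\sum_i \log(\nu_i+1)) \sse \bigO(\log N)$ instructions.
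\end{proof}

\begin{proposition}\label{pro:permutative}
If $S = \gen\Sigma$ satisfies a permutation identity in $n$ variables, then $c^3(t;\Sigma) \in \bigO(n + \log N)$ for all $t \in S$.
\end{proposition}
\begin{proof}
We first show that elements commute in a long context, a fact due to Putcha and Yaqub~\cite{PY}. Multiply the identity on the left by a new variable. It then reads $pzxq \approx pxr$, where $p$ is the longest common prefix of the two sides, $x$ is a variable, and the words $p$, $z$, $xq$ have lengths between $1$ and $n$. Let $y$ be another new variable. Appending $y$ to the last variable of $p$, or else substituting $yx$ for $x$, gives
\[
  p\,y\,z\,xq \approx p\,y\,xr \approx p\,z\,y\,xq .
\]
No variable repeats in $pzxq$, so $p$, $z$, $xq$ can be given arbitrary values in $S^n$. Thus $uadv = udav$ for all $a \in S$ and $u,d,v \in S^n$. Using this twice, we get $ua(bd)v = (ub)dav = ubadv$ for all $a,b \in S$.

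Put $k = 2n$, and let $a \sim b$ if $uav = ubv$ for all $u,v \in S^k$. This is a congruence because $S^k$ is an ideal, and we have shown that $S/{\sim}$ is commutative. Now either $t$ is a product of at most $2k$ generators, or $t = uav$ with $u,v \in \Sigma^k$ and $a \in S$. In the second case, $t = ubv$ for the element $b \sim a$ provided by Lemma~\ref{lem:commutative}.
\end{proof}

\section{Groups}\label{sec:groups}

Let $\pv G$ and $\Gsol$ be the pseudovarieties of all groups and of all solvable groups. We write $x^y = y^{-1}xy$ and $[x,y] = x^{-1}x^y$. The derived subgroup and the center of $K$ are $K'$ and $Z(K)$, and $\ncl Y$ is the normal closure of $Y$ in the ambient group $G$.

\subsection{General Groups}

For completeness, we include the doubling argument of~\cite{BS}.

\begin{rlemma}[Babai, Szemer\'edi]
$C^\infty_{\pv G}(N) \in \bigO(\log^2 N)$.
\end{rlemma}
\begin{proof}
Let $G = \gen\Sigma$. Suppose that we have stored $z_1,\dots,z_i$ such that the set $Q$ of products $z_1^{\varepsilon_1} \cdots z_i^{\varepsilon_i}$ with $\varepsilon_j \in \{0,1\}$ has $2^i$ elements; initially $i = 0$ and $Q = \{1\}$. Then $i \leq \log N$, so any element of $Q^{-1}Q$ costs $\bigO(\log N)$ further instructions. If $Q^{-1}Q \neq G$, then some $z_{i+1} \in Q^{-1}Q\Sigma$ lies outside $Q^{-1}Q$. As $Q \cap Qz_{i+1} = \emptyset$, we can store $z_{i+1}$ and continue. After at most $\log N$ rounds, $Q^{-1}Q = G$.
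\end{proof}

\subsection{Solvable Groups}

\begin{theorem}\label{thm:solvable}
We have $C^\infty_{\Gsol}(N) \in \bigO(\log N)$, and $C^w_{\Gsol}(N) \in \bigO(\log^3 N)$ for some $w < \infty$.
\end{theorem}

Both bounds will come from the same sequence of elements. To keep the width bounded, we only form commutators of two conjugates of one element, as is done in~\cite{STW} and in Sims' algorithm for solvable permutation groups~\cite{Sims}.\footnote{Bounded width and polylogarithmic length can also be deduced from the short generators for the derived series found by Eberhard, Maini, Sabatini, and Tracey~\cite[Section~3]{EMST}. That route relies on Glasby's $\bigO(\log\log N)$ bound on the derived length, and it does not give length $\bigO(\log N)$.} The additional point is that the few conjugates needed to generate $K/K'$ already supply enough commutators for $K'$. Consequently, every element of the sequence will account for a factor of at least two in $|G|$.

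\begin{lemma}\label{lem:commutators}
Let $G = \gen\Sigma$ be solvable, $1 \neq g \in G$, and $K = \ncl g$. There is a list $X = (x_1,\dots,x_r)$ with $x_1 = g$, in which every later entry is $x^s$ for an earlier entry $x$ and some $s \in \Sigma$, such that
\begin{enumerate}
  \item $K' < \gen{x_1}K' < \dots < \gen{x_1,\dots,x_r}K' = K$, all inclusions being strict;
  \item $K' = \ncl{\,[x,y^s] : x,y \in X,\ s \in \Sigma \cup \{1\}\,}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The subgroup $K'$ is normal in $G$ and proper in $K$, so $g \notin K'$. Starting from $X = (g)$, append conjugates $x^s$ as long as one of them enlarges $\gen X K'$. In the end $\gen X K'$ is normal in $G$ and contains $g$, which proves (1).

Let $L \leq K'$ be the right-hand side of (2), and compute modulo $LK''$. Then $\gen X$ and $K'$ are Abelian. Given $y \in X$ and $s \in \Sigma$, write $y^s = bc$ with $b \in \gen X$ and $c \in K'$. Both $y^s$ and $b$ centralize $X$, hence so does $c$. Since $c$ also centralizes $K'$, it lies in $Z(K)$. It follows that the Abelian group $\gen X Z(K)$ is normal in $G$. As it contains $g$, it equals $K$.

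Back in the original group, this says that $K' = LK''$. So the solvable group $K'/L$ equals its own derived subgroup and is therefore trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solvable}]
Let $G \neq 1$ be solvable and generated by $\Sigma = \{s_1,\dots,s_m\}$. Discarding redundant generators, we may assume that $m \leq \log N$.

We construct a series $G = G_0 > \dots > G_\ell = 1$ and sets $Y_i$ with $G_i = \ncl{Y_i}$, starting from $Y_0 = \Sigma$. If $G_i \neq 1$, shrink $Y_i$ to a minimal set with normal closure $G_i$, pick $g_i \in Y_i$, and let $M = \ncl{Y_i \setminus \{g_i\}}$. In $G/M$, the image of $g_i$ is nontrivial and has normal closure $G_i/M$. Apply Lemma~\ref{lem:commutators} there, and perform the same conjugations in $G$ to obtain a list $X_i$ that begins with $g_i$. By item (2) of the lemma, we can continue with
\[
  G_{i+1} = G_i'M, \qquad
  Y_{i+1} = (Y_i \setminus \{g_i\}) \cup \{[x,y^s] : x,y \in X_i,\ s \in \Sigma \cup \{1\}\}.
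\]

Let $x_1,\dots,x_r$ be the concatenation of $X_0,\dots,X_{\ell-1}$. By item (1), the entries of $X_i$ build up the Abelian group $G_i/G_{i+1}$ one cyclic extension at a time. Let $d_j \geq 2$ be the index of the extension contributed by $x_j$. Then $d_1 \cdots d_r = |G|$, so $\ell \leq r \leq \log N$. Descending the series, we can write every $t \in G$ as
\[
  t = x_1^{\nu_1} \cdots x_r^{\nu_r} \qquad \text{with } 0 \leq \nu_j < d_j .
\]
Evaluating this product takes three registers and $\bigO(\log N)$ instructions, and it uses the $x_j$ one after another. It remains to supply them.

\emph{Unbounded width.} We invert all generators with one exponentiation, as in~\cite{STW} and in Montgomery's simultaneous inversion~\cite{Montgomery}. Compute the products $p_j = s_1 \cdots s_j$ and invert $p_m$. For $j = m,\dots,2$, form $s_j^{-1} = p_j^{-1}p_{j-1}$ and $p_{j-1}^{-1} = s_jp_j^{-1}$. This costs $\bigO(\log N)$ in total. Every $x_j$ is a generator or has the form $x^s$ or $[x,y^s]$, where $x,y$ come earlier and $s \in \Sigma \cup \{1\}$. So each pair $x_j, x_j^{-1}$ costs $\bigO(1)$ further instructions, and $t$ costs $\bigO(\log N)$.

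\emph{Bounded width.} Let $u,v$ range over products of at most $\log N$ generators, the empty product included. Every entry of $X_i$ has the form $g_i^u$, and $g_i$ is a generator or has the form $[g_k^u, g_k^v]$ for a single $k < i$. If $g_k$ is in a register, we can overwrite it with $g_i$ using $\bigO(1)$ scratch registers and $\bigO(\log N)$ instructions. Fewer than $\ell$ such steps lead from a generator to $g_i$. Thus each $x_j$ can be computed afresh in bounded width and length $\bigO(\log^2 N)$, and $t$ costs $\bigO(\log^3 N)$.
\end{proof}

\section{Semigroups with an Expansion Identity}\label{sec:expansion}

In this section, $\pv V$ is a pseudovariety containing none of $\pv{LRB}$, $\pv{RRB}$, $\pv T$. The aim is the following reduction to groups.

\begin{proposition}\label{pro:expansion}
Let $S = \gen\Sigma \in \pv V$ satisfy an expansion identity, suppose that $S = S^2$, and let $t \in S$. There are an idempotent $e$ with $c^3(e;\Sigma) \in \bigO(\log N)$ and a subgroup $G$ of $S$, generated by elements of the form $eze$ with $z \in \Sigma \cup \Sigma^2$, such that $t \in \Sigma^2 G \Sigma^2$.
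\end{proposition}

The first step is to find idempotents next to both ends of $t$.

\begin{lemma}\label{lem:ends}
If $S = \gen\Sigma$ satisfies $S = S^2$, then $S = \Sigma ESE\Sigma$, where $E = E(S)$.
\end{lemma}
\begin{proof}
Let $t \in S$. Since $S = \Sigma S$, there are generators $p_1, p_2, \dots$ with $t \in p_1S$ and $p_i \in p_{i+1}S$ for all $i$. Some generator $p$ occurs twice. Then $t \in pS$ and $p = pz = pz^\omega$ for some $z \in S$. Hence $S = \Sigma ES$ and, dually, $S = SE\Sigma$. Substitute the second equation into the first.
\end{proof}

The next lemma is the heart of the proof. For idempotent $a$, its conclusion is the familiar property of semilattices of Archimedean semigroups~\cite{Putcha,Almeida}. Idempotents are also substituted into expansion identities in~\cite[Section~4]{Thumm}, under a primitivity assumption that we do not need.

\begin{lemma}\label{lem:factors}
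Let $S$ satisfy an expansion identity, and let $E = E(S)$. Then $F(a)$ is a subsemigroup for every $a \in ESE$.
\end{lemma}
\begin{proof}
Let the identity be $x_1 \cdots x_n \approx \rho$, and choose $x_i$ occurring at least twice in $\rho$. Given $e,f \in E$ and $c \in eSf$, substitute $c$ for $x_i$, $e$ for all $x_j$ with $j<i$, and $f$ for all $x_j$ with $j>i$. The left-hand side becomes $c$. Two successive occurrences of $x_i$ in $\rho$ show that $c$ has a factor $czc = c(fze)c$, where $z$ is a possibly empty product of $e$'s and $f$'s. Somewhere in the product $fze$, an $f$ is directly followed by an $e$. Therefore
\begin{equation}\label{eq:swap}
  c \in S^1cS^1cS^1 \quad\text{and}\quad fe \in F(c) \qquad \text{for all } e,f \in E \text{ and } c \in eSf. \tag{$*$}
\end{equation}

Now let $x,y \in F(a)$. Applying the first part of \eqref{eq:swap} twice gives $a \in S^1aS^1aS^1aS^1$. Hence $a = (pyq)\,a\,(rxs)$ for some $p,q,r,s \in S^1$. Iterating, we obtain
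\[
  a = (pyq)^{\omega+1}\,a\,(rxs)^{\omega+1} = p \cdot e\,(yqarx)\,f \cdot s,
  \qquad\text{where } e = (yqp)^\omega,\ f = (srx)^\omega .
\]
So $a$ has a factor in $eSf$, and $fe \in F(a)$ by the second part of \eqref{eq:swap}. Since $f$ ends with $x$ and $e$ begins with $y$, it follows that $xy \in F(a)$.
\end{proof}

The exclusion of $\pv{LRB}$ and $\pv{RRB}$ is used only in the last lemma.

\begin{lemma}\label{lem:exchange}
Let $U \in \pv V$ have minimal ideal $K$, and let $x \in U$ have an idempotent factor. Then $cx \in Udx$ and $xc \in xdU$ for all $c,d \in K$.
\end{lemma}
\begin{proof}
By symmetry, it suffices to prove the first claim. Write $x = ugv$ with $g \in E(U)$ and $u,v \in U^1$. Replacing $c,d$ by $cu,du$, we only need to show that $cg \in Udg$.

The idempotents $e = (gcg)^\omega$ and $f = (edg)^\omega$ lie in $K \cap gUg$ and satisfy $ef = f$. By Observation~\ref{obs:kernel}, $e \in efU = fU$, so $fe = e$. Lemma~\ref{lem:exclusion}(2) gives $e = f$. Since $e \in Ucg$, Observation~\ref{obs:kernel} now yields $cg \in Ue = Uf \sse Udg$.
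\end{proof}

In the proof below, the homomorphism $\varphi$ is a variant of a map used by Putcha and Weissglass~\cite{PW}. The generators $exe$ and $exye$ are those used in~\cite{STW} for normal bands of groups; here they arise by rewriting in the manner of Schreier.

\begin{proof}[Proof of Proposition~\ref{pro:expansion}]
Let $E = E(S)$. By Lemma~\ref{lem:ends}, $t \in \Sigma a \Sigma$ for some $a \in ESE$, and by Lemma~\ref{lem:factors}, $U = F(a)$ is a subsemigroup. Any factorization in $S$ of an element of $U$ has all its terms in $U$. Therefore $U$ is generated by $\Gamma = \Sigma \cap U$, and $a$ lies in the minimal ideal $K$ of $U$. For the same reason, Lemma~\ref{lem:ends} shows that every element of $U$ has an idempotent factor in $U$, so Lemma~\ref{lem:exchange} applies to all of them.

\emph{The idempotent.} For $x \in U$, put $\varphi(x) = \{g \in E : x \in F(g)\}$. Since $E \sse ESE$, Lemma~\ref{lem:factors} gives $\varphi(xy) = \varphi(x) \cap \varphi(y)$. By Lemma~\ref{lem:commutative}, there is $b \in U$ with $\varphi(b) = \varphi(a)$ and $c^3(b;\Gamma) \in \bigO(\log N)$. The same bound holds for $e = b^\omega \in U$. As $e \in \varphi(b) = \varphi(a)$, the element $a$ is a factor of $e$, and so $e \in K$.

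\emph{The group.} By Observation~\ref{obs:kernel}, $eUe$ is a group. Let $G$ be its subgroup generated by all $exe$ and $exye$ with $x,y \in \Gamma$. For such $x,y$, Lemma~\ref{lem:exchange} gives $(ex)y \in Uey$. Multiplying by $e$ on the left, we find $h \in eUe$ with $exy = hy$. Multiplying by $e$ on the right then shows that
\[
  h = (exye)(eye)^{-1} \in G .
\]
Thus $e\Gamma^2 \sse G\Gamma$. Since $G = Ge$, the set $G\Gamma$ is closed under right multiplication by $\Gamma$. It contains $e\Gamma$, and hence $eU \sse G\Gamma$.

Finally, $a \in Ua$ by Observation~\ref{obs:kernel}, so $a = xc$ for some $x \in \Gamma$ and $c \in K$. By Lemma~\ref{lem:exchange}, $a \in xeU \sse \Gamma G\Gamma$, and therefore $t \in \Sigma^2G\Sigma^2$.
\end{proof}

\section{General Semigroups}\label{sec:general}

The two cases combine into the quantitative reduction to groups obtained in~\cite{STW}.

\begin{theorem}\label{thm:reduction}
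Let $\pv V$ be a pseudovariety containing none of $\pv{LRB}$, $\pv{RRB}$, $\pv T$, and let $\pv H = \pv V \cap \pv G$. Then $C^{w+2}_{\pv V}(N) \in \bigO(C^w_{\pv H}(N) + \log N)$ for all $2 \leq w \leq \infty$.
\end{theorem}
\begin{proof}
Let $n$ be the constant from Lemma~\ref{lem:exclusion}, let $S = \gen\Sigma \in \pv V$, and let $t \in S$. If the identity provided by that lemma is a permutation identity, then Proposition~\ref{pro:permutative} applies.

Otherwise it is an expansion identity, which forces $S^n = S^{n+1}$. So the subsemigroup $I = S^n$ satisfies $I = I^2$. It is generated by $\Delta = \Sigma^n \cup \dots \cup \Sigma^{2n-1}$. If $t \notin I$, then $t$ is a product of fewer than $n$ generators. If $t \in I$, apply Proposition~\ref{pro:expansion} to $I$ and $\Delta$. We obtain an idempotent $e$, a group $G \in \pv H$, and $h \in G$ with $t \in \Delta^2 h \Delta^2$.

An element of $\Delta$ can be loaded with $\bigO(1)$ instructions over $\Sigma$ and one scratch register. We can therefore compute $e$ with $4 \leq w+2$ registers and $\bigO(\log N)$ instructions. Keeping $e$ in one register, we run a program of width at most $w$ and length at most $C^w_{\pv H}(N)$ for $h$ over the generators $eze$ of $G$. With the scratch register, each of these is loaded in $\bigO(1)$ instructions. Another $\bigO(1)$ instructions turn $h$ into $t$.
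\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:lower} gives $(1) \Rightarrow (2)$. Theorem~\ref{thm:reduction} and the Reachability Lemma give $(2) \Rightarrow (3)$. If every group in $\pv V$ is solvable, then Theorems~\ref{thm:reduction} and~\ref{thm:solvable} give $(2) \Rightarrow (4)$ and $(2) \Rightarrow (5)$, the latter with length $\bigO(\log^3 N)$. Each of (3), (4), and (5) implies (1) by definition.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} can be proved without describing the global structure of the semigroups involved, since it is enough to understand the factors of one element. The resulting length bounds agree with those of~\cite{STW}. We have not tried to match the small explicit widths obtained there, which are not part of the theorem.

Our two programs for solvable groups evaluate the same expression: one stores the elements $x_j$, and the other recomputes them. This may be a useful starting point for a question raised in~\cite{STW}, which we leave open.

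\begin{question}
Is there a finite $w$ with $C^w_{\Gsol}(N) \in \bigO(\log N)$?
\end{question}

\end{document}
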